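\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\ltwo{\mathrm{L}^2}
\def\tphi{\widetilde\phi}
\def\tmu{\widetilde\mu}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Absolutely continuous spectrum for time changes of horocycle flows by one
integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R. Tiedra de Aldecoa has proved that sufficiently regular minimal flows along the
unstable manifolds of a codimension one Anosov flow have purely absolutely continuous
spectrum on the functions of mean zero. This includes the $C^2$ time changes of
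horocycle flows of compact hyperbolic surfaces. We give a short proof of this theorem,
under fewer assumptions. It rests on one integration by parts on the space of unstable
arcs, and it requires neither commutator methods nor any derivative of the flow
transverse to its orbits.
\end{abstract}

\section{Introduction}

The horocycle flow of a compact surface of constant negative curvature is exactly
rescaled by the geodesic flow, and its spectrum has been known to be countable
Lebesgue since the work of O. S. Parasyuk \cite{Par53} in 1953. A time change keeps
the orbits but in general destroys the exact rescaling, so it is natural to ask which
spectral properties survive.

Mixing was obtained first: in 1974 by A. G. Kushnirenko \cite{Kus74} for time changes
with a small derivative in the geodesic direction, and in 1977 by B. Marcus
\cite{Mar77} in the much wider setting of $W^{\rm u}$ flows, which move points along
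the one-dimensional unstable manifolds of an Anosov flow. In 2012, G. Forni and
C. Ulcigrai \cite{FU12} and R. Tiedra de Aldecoa \cite{Tie12,Tie15} proved
independently that smooth time changes have absolutely continuous spectrum (and
\cite{FU12} identifies the maximal spectral type). In 2015, R. Tiedra de Aldecoa
\cite[Thm.~3.8]{Tie17} extended the absolute continuity to $W^{\rm u}$ flows, in a
regularity class which contains the $C^2$ time changes.

The proofs we know of follow one of two routes. The first \cite{Tie12,Tie15,Tie17} is
Mourre theory: one builds a self-adjoint conjugate operator, controls two commutators,
and establishes a Mourre estimate. The second, due to G. Forni and C. Ulcigrai, is to
show that the correlations of coboundaries decay like $1/T$ and to apply Plancherel's
theorem. For this, one computes how the time-changed flow shears a geodesic segment,
differentiates again to bound the distortion of the shear, and closes the estimate by
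a bootstrap. L. D. Simonelli \cite{Sim18} gave an operator version of this argument
(see also \cite{RT21} for related decay estimates). In his work on mixing rates,
D. Ravotti \cite{Rav20,Rav25} replaced the bootstrap by a division by the shear, while
keeping the computations of the shear and of the distortion.

Our aim is to prove \cite[Thm.~3.8]{Tie17} without these computations. We take from
\cite{FU12} the $1/T$ estimate as a target, together with the final Plancherel step.
The use of the Anosov direction goes back to \cite{Kus74,Mar77}, and our integration by
parts is the usual one of the non-stationary phase method, with a division as in
\cite{Rav20,Rav25}. The ingredient that we have not seen elsewhere is the space on
which it is performed. The earlier arguments fix the time $T$ and move the initial
point along the Anosov flow, so that the endpoint is sheared. We integrate over $T$,
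and move \emph{the whole orbit arc} along the Anosov flow. Every point of the arc then
simply follows the Anosov flow, and the derivative of a Birkhoff average is the
Birkhoff average of the derivative. This one identity replaces both the shear and the
distortion computations.

In Section \ref{Sec_decay}, we describe the setting and our hypotheses (Assumptions
\ref{ass_1} and \ref{ass_2}), we prove the identity just mentioned (Lemma
\ref{Lemma_arcs}), and we obtain the $1/T$ estimate (Proposition \ref{Prop_decay}). In
Section \ref{Sec_spectrum}, we deduce the absolute continuity of the spectrum (Theorem
\ref{Thm_spectrum}) and comment on its scope (Remark \ref{Rem_final}).

\section{Decay of correlations}\label{Sec_decay}

We work in the setting of \cite{Mar77,Tie17}. Let $\{f_t\}_{t\in\R}$ be a
$C^{1+\varepsilon}$ Anosov flow on a compact connected Riemannian manifold $M$, whose
unstable manifolds form a one-dimensional orientable foliation. Let
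$\{\phi_s\}_{s\in\R}$ be a minimal $W^{\rm u}$ flow, that is, a continuous minimal flow
having the leaves of this foliation as orbits. Two classical facts are part of this
setting:
\begin{enumerate}
\item[(i)] The flow $\{\phi_s\}_{s\in\R}$ has a unique invariant Borel probability
measure $\mu$ \cite{BM77,Mar75}.
\item[(ii)] There are a continuous flow $\{\tphi_s\}_{s\in\R}$ with the same oriented
orbits and a number $\lambda>1$ such that \cite{Mar75}
\begin{equation}\label{eq_commutation}
f_t\circ\tphi_s=\tphi_{\lambda^ts}\circ f_t,\quad s,t\in\R.
\end{equation}
\end{enumerate}
Our first hypothesis is Assumption 2.1 of \cite{Tie17}.

\begin{Assumption}\label{ass_1}
The flow $\{\phi_s\}_{s\in\R}$ is $C^1$, and it is related to $\{\tphi_s\}_{s\in\R}$ by
a $C^1$ change of time.
\end{Assumption}

Thus $\phi_s(x)=\tphi_{\tau(x,s)}(x)$ for a $C^1$ cocycle $\tau$, and
$\rho:=1/(\partial_2\tau)(\;\!\cdot\;\!,0)$ is a continuous positive function on $M$.
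The cocycle identity gives $(\partial_2\tau)(x,s)=1/\rho(\phi_s(x))$. So, inverting
$\tau(x,\;\!\cdot\;\!)$, we get
\begin{equation}\label{eq_theta}
\tphi_s(x)=\phi_{\theta(x,s)}(x)
\quad\hbox{with}\quad
\theta(x,s):=\int_0^s\d r\,\rho\big(\tphi_r(x)\big).
\end{equation}
We need two more standard facts:
\begin{enumerate}
\item[(iii)] As for any time change, $\{\tphi_s\}_{s\in\R}$ is also uniquely ergodic,
and its invariant probability measure $\tmu$ is proportional to $\rho^{-1}\mu$
\cite{Hum74}.
\item[(iv)] The flow $\{f_t\}_{t\in\R}$ preserves $\tmu$. Indeed, the image of $\tmu$
under $f_t$ is invariant under $\{\tphi_s\}_{s\in\R}$ by \eqref{eq_commutation}.
\end{enumerate}
Replacing $\tphi_s$ by $\tphi_{as}$ with $a>0$ multiplies $\rho$ by $a$ and preserves
\eqref{eq_commutation}. We may therefore suppose that $\int_M\d\tmu\,\rho=1$, so that
$\mu=\rho\;\!\tmu$.

Let $C^1_f$ be the set of $v\in C(M)$ for which
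$X_fv:=\frac\d{\d t}\big|_{t=0}\,v\circ f_t$ exists at every point and is continuous.
It is an algebra containing $C^1(M)$.

\begin{Assumption}\label{ass_2}
The functions $\rho$ and $X_f\rho$ belong to $C^1_f$.
\end{Assumption}

This follows from Assumption 3.4 of \cite{Tie17}, which requires among other things
that $X_f\rho\in C(M)$ and $\rho^{-1}X_f\rho\in C^1(M)$. Indeed, one then has
$\rho\in C^1_f$, and $X_f\rho=\rho\cdot(\rho^{-1}X_f\rho)$ is a product of two elements
of $C^1_f$.

We now introduce the space of unstable arcs $N:=M\times(0,\infty)$, in which $(x,s)$
stands for the arc from $x$ to $\tphi_s(x)$. We equip $N$ with the measure and the flow
$$
\d\nu:=\d\tmu(x)\,\frac{\d s}s,\qquad g_t(x,s):=\big(f_t(x),\lambda^ts\big).
$$
By (iv), $\{g_t\}_{t\in\R}$ preserves $\nu$. We write
$ZG:=\frac\d{\d t}\big|_{t=0}\,G\circ g_t$, and we let $C^1_g$ be the set of
$G\in C(N)$ for which $ZG$ exists at every point and is continuous. The points of an
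arc, and the Birkhoff average of $v\in C(M)$ along it, are given by
$$
\pi_r(x,s):=\tphi_{rs}(x),\quad r\in[0,1],
\qquad\hbox{and}\qquad
B(v):=\int_0^1\d r\,(v\circ\pi_r).
$$

\begin{Lemma}\label{Lemma_arcs}
Let $v\in C^1_f$, and let $G\in C^1_g$ have compact support.
\begin{enumerate}
\item[(a)] The functions $v\circ\pi_r$ and $B(v)$ belong to $C^1_g$, with
$$
Z(v\circ\pi_r)=(X_fv)\circ\pi_r\quad\hbox{and}\quad ZB(v)=B(X_fv).
$$
\item[(b)] One has $\int_N\d\nu\,ZG=0$ and $\int_M\d\tmu\,X_fv=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Equation \eqref{eq_commutation} says that $\pi_r\circ g_t=f_t\circ\pi_r$. This
gives the first formula, and the second follows by differentiation under the integral
sign.

(b) Integrate the identity $G\circ g_1-G=\int_0^1\d t\,(ZG)\circ g_t$ with respect to
the invariant measure $\nu$. The same argument applies to $v$ and $\tmu$.
\end{proof}

\begin{Proposition}[Decay of correlations]\label{Prop_decay}
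Let Assumptions \ref{ass_1} and \ref{ass_2} hold, and let $\varphi\in C^1(M)$. Then,
the function
$$
c(T):=\int_M\d\mu\;\overline\varphi\cdot(\varphi\circ\phi_T),\quad T\in\R,
$$
is of class $C^1$, and $c'(T)=O\big(|T|^{-1}\big)$ as $|T|\to\infty$.
\end{Proposition}

\begin{proof}
The function $c$ is $C^1$ because $\varphi$ and the flow are $C^1$. Since
$c(-T)=\overline{c(T)}$, it is enough to consider $T>0$.

On $N$ we have $\theta=sB(\rho)$ and $Zs=\ln(\lambda)s$. So, Lemma
\ref{Lemma_arcs}(a) gives
\begin{equation}\label{eq_phase}
Z\theta=sw\quad\hbox{with}\quad w:=B\big(\ln(\lambda)\rho+X_f\rho\big).
\end{equation}
The function $\ln(\lambda)\rho+X_f\rho$ is continuous, and it has $\tmu$-integral
$\ln(\lambda)$ by Lemma \ref{Lemma_arcs}(b). By unique ergodicity, its Birkhoff
averages converge uniformly to this value. Hence there is $s_0>0$ such that
$w\ge\frac12\ln(\lambda)$ on $N_0:=M\times(s_0,\infty)$. Set
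$$
F:=\big((\rho\;\!\overline\varphi)\circ\pi_0\big)\cdot
\big((\rho\;\!\varphi)\circ\pi_1\big).
$$
By Assumption \ref{ass_2} and Lemma \ref{Lemma_arcs}(a), $F$ and $w$ belong to $C^1_g$,
and $F$, $ZF$ and $Zw$ are bounded. Therefore, $K:=\sup_{N_0}|Z(F/w)|$ is finite.

Let $T_0:=s_0\max(\rho)$ and $k\in C^\infty_{\rm c}\big((T_0,\infty)\big)$. Since
$s\min(\rho)\le\theta\le s\max(\rho)$, the function $k(\theta)$ has compact support in
$N_0$. We use successively the equality $\mu=\rho\;\!\tmu$ with the substitution
$T=\theta(x,s)$ of \eqref{eq_theta}, then \eqref{eq_phase}, and then Lemma
\ref{Lemma_arcs}(b) with $G=k(\theta)F/w$ (extended by zero outside $N_0$):
\begin{align*}
\int_0^\infty\d T\,k'(T)\;\!c(T)
&=\int_M\d\tmu\int_0^\infty\d s\,k'(\theta)F\\
&=\int_{N_0}\d\nu\,Z\big(k(\theta)\big)\;\!\frac Fw
=-\int_{N_0}\d\nu\,k(\theta)\;\!Z\Big(\frac Fw\Big).
\end{align*}
Under the same substitution,
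$\frac{\d s}s=\frac{B(\rho)}{\rho\circ\pi_1}\frac{\d T}T
\le\frac{\max(\rho)}{\min(\rho)}\frac{\d T}T$. Since $\int\d T\,k'c=-\int\d T\,kc'$, it
follows that
$$
\left|\int_0^\infty\d T\,k(T)\;\!c'(T)\right|
\le K\,\frac{\max(\rho)}{\min(\rho)}\int_0^\infty\frac{\d T}T\,|k(T)|.
$$
Letting $k\ge0$ run through an approximate identity at a point $T>T_0$, we obtain
$|c'(T)|\le K\frac{\max(\rho)}{\min(\rho)}\;\!T^{-1}$.
\end{proof}

\section{Absolutely continuous spectrum}\label{Sec_spectrum}

The maps $\varphi\mapsto\varphi\circ\phi_T$ form a strongly continuous unitary group in
$\H:=\ltwo(M,\mu)$, which we write as $\{\e^{-iTH_\phi}\}_{T\in\R}$ with $H_\phi$
self-adjoint. We denote by $E^{H_\phi}$ the spectral measure of $H_\phi$. Recall that a
finite complex measure on $\R$ with square-integrable Fourier transform is absolutely
continuous, by Plancherel's theorem and the injectivity of the Fourier transform.

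\begin{Theorem}[Absolutely continuous spectrum]\label{Thm_spectrum}
Let Assumptions \ref{ass_1} and \ref{ass_2} hold. Then, $\ker(H_\phi)=\C\cdot1$, and
the spectrum of $H_\phi$ in $\ker(H_\phi)^\perp$ is purely absolutely continuous.
\end{Theorem}

\begin{proof}
The kernel of $H_\phi$ consists of the invariant functions, and these are constant
because $\mu$ is ergodic by (i).

Take $\varphi\in C^1(M)$ and set $\sigma:=\|E^{H_\phi}(\;\!\cdot\;\!)\varphi\|^2$, so
that $c(T)=\int_\R\sigma(\d\xi)\,\e^{-iT\xi}$. As $\varphi$ lies in the domain of
$H_\phi$, the signed measure $\xi\;\!\sigma(\d\xi)$ is finite and its Fourier transform
is $ic'$. This function belongs to $\ltwo(\R)$ by Proposition \ref{Prop_decay}, so the
measure $|\xi|\;\!\sigma(\d\xi)$ is absolutely continuous. Thus, if
$\Omega\subset\R\setminus\{0\}$ is a Borel set of Lebesgue measure zero, we have
$\|E^{H_\phi}(\Omega)\varphi\|^2=\sigma(\Omega)=0$. Since $C^1(M)$ is dense in $\H$, we
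conclude that $E^{H_\phi}(\Omega)=0$.
\end{proof}

\begin{Remark}\label{Rem_final}
(a) Theorem \ref{Thm_spectrum} contains \cite[Thm.~3.8]{Tie17}, whose hypotheses imply
Assumptions \ref{ass_1} and \ref{ass_2}. Three of those hypotheses have not been
needed: Assumption 2.4 of \cite{Tie17} on the expansion cocycle, the $C^1$ regularity of
the vector fields of the two flows, and the differentiability of $\rho^{-1}X_f\rho$ in
directions other than that of $X_f$. Strong mixing follows from the theorem by the
Riemann--Lebesgue lemma.

(b) On the unit tangent bundle of a compact connected orientable surface of constant
negative curvature, take for $\{f_t\}_{t\in\R}$ the geodesic flow and for
$\{\tphi_s\}_{s\in\R}$ the unstable horocycle flow. The theorem then applies to every
time change given by a positive $C^1$ function $\rho$ such that $X_f^2\rho$ exists and
is continuous, and in particular to every time change of class $C^2$.

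(c) Like \cite{Tie17}, we prove absolute continuity only. The results of \cite{FU12} on
the maximal spectral type, and those of \cite{FU12,Rav20,Rav25} on the mixing rates of
general smooth observables, require further arguments.
\end{Remark}

\end{document}
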